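\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:tori}}
\newtheorem*{introC}{Theorem \ref{thm:hasse}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

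\title{Open Books with Finite Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}

We show that a closed oriented manifold of dimension at least five with finite fundamental group has an open book decomposition if and only if its signature vanishes. This extends Winkelnkemper's theorem for simply connected manifolds. The proof evaluates Quinn's obstruction by means of a Hasse principle for hermitian forms over $\Lambda G$, where $G$ is a finite $2$-group and $\Lambda$ is a principal ideal domain of rational functions. We give two applications in dimensions at least five: (1) the oriented cut-and-paste groups of a connected space with finite fundamental group are those of a point, and (2) for oriented tangential structures with finite fundamental group, mapping tori detect every bordism invariant other than the signature.

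\tableofcontents

\section{Introduction}

A manifold which fibers over the circle is described by a manifold of one dimension less, together with a single diffeomorphism. Few manifolds have such a description, and none with finite fundamental group does. The situation changes if the fibration may degenerate in codimension two. Let $P$ be a compact manifold and let $f$ be a diffeomorphism of $P$ which is the identity near the boundary. The mapping torus $T(f)$ has boundary $\partial P\times S^1$. An \emph{open book decomposition} of a closed manifold $M$ is a diffeomorphism
\[
M\cong T(f)\cup_{\partial P\times S^1}(\partial P\times D^2).
\]
We call $P$ the \emph{page} and $\partial P$ the \emph{binding}. All manifolds in this paper are smooth and oriented. The signature is taken to be zero in dimensions not divisible by four.

Every closed manifold of odd dimension at least three is an open book \cite{Ale23,Law78,Qui79}. In even dimensions the signature is an obstruction, by Novikov additivity. Winkelnkemper \cite{Win73} proved that it is the only obstruction for simply connected manifolds of high dimension. Quinn \cite{Qui79} then found the complete obstruction for an arbitrary fundamental group $\pi$ in even dimensions $n\geq 6$. It lies in a Witt group of sesquilinear forms over $\Z\pi$ on which no symmetry is imposed.

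This group is infinitely generated even when $\pi$ is trivial, and the obstruction is hard to evaluate. Manin, Tshishiku and Weinberger \cite{MTW26} discuss this difficulty, and use index theory instead to show that many locally symmetric manifolds of signature zero are not open books. For finite $\pi$ all such real-valued invariants are determined by the signature. Hence some multiple of any bordism class of signature zero contains an open book. What remains is a question about torsion. To our knowledge it has been open for general finite groups, and we settle it here.

\subsection{Mapping tori, cutting and pasting}

The same torsion appears in two other problems.

\begin{itemize}
\item Karras, Kreck, Neumann and Ossa \cite{KKNO73} introduced the groups $SK_n(X)$ of closed manifolds mapping to $X$, modulo cutting and pasting along hypersurfaces. Neumann \cite{Neu75} used open books to show that these depend only on $\pi_1X$. When this group is finite, the kernel of $SK_n(X)\to SK_n(pt)$ is a torsion group. These works leave open whether it vanishes.

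\item Reflection positive invertible topological field theories, and with them global anomalies, are classified by characters of bordism groups \cite{FH21}. The traditional test for an anomaly evaluates the character only on mapping tori \cite{Wit85}. Anomalies which pass this test but are nonzero on other manifolds are discussed in \cite{GM19}. Whether they exist depends on whether mapping tori generate the bordism group.
\end{itemize}

There is reason to expect nonzero torsion invariants. In dimension two they exist, and they form the Bogomolov multiplier (Example~\ref{ex:bog}). In high dimensions, the surgery obstructions between closed manifolds with finite fundamental group have a complicated $2$-primary part \cite{HMTW88,HU26}. We will see that nothing of this kind survives in Quinn's group.

\subsection{Results}

\begin{introA}
Let $M$ be a closed connected oriented manifold of dimension $n\geq5$ with finite fundamental group. Then $M$ has an open book decomposition if and only if $\sign(M)=0$.
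\end{introA}

The new cases are those of even dimension. As a consequence we obtain:

\begin{introB}
Let $\theta:B\to BSO$ be a fibration with $B$ path connected and $\pi_1B$ finite, and let $n\geq5$. A class in $\Omega^\theta_n$ is represented by a manifold which fibers over $S^1$ if and only if its signature vanishes.
\end{introB}

This answers both of the above questions in dimensions at least five (Corollaries~\ref{cor:sk} and~\ref{cor:char}). We do not treat dimension four or non-orientable manifolds.

Our starting point is Ranicki's description \cite{Ran98} of Quinn's group as the $L$-group of a localization of $\Z\pi[z,z^{-1}]$. We will only use a central part of this localization. Let $\Lambda\subset\Q(z)$ be obtained from $\Z[z,z^{-1}]$ by inverting the polynomials whose first and last coefficients are $\pm1$. Give it the involution $\bar z=z^{-1}$, and write $W^\eps$ for the Witt group of $\eps$-hermitian forms on free modules. The main algebraic result is:

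\begin{introC}
Let $G$ be a finite $p$-group and $\eps=\pm1$. The kernel of
\[
W^\eps(\Lambda G)\longrightarrow W^\eps(\Q(z)G)\oplus W^\eps(\F_p(z))
\]
is killed by $2$. If $p=2$, the kernel is zero.
\end{introC}

The general plan follows the calculation of surgery groups of finite groups. We reduce modulo the radical and patch as in Wall's work \cite{Wal73}, and we pass to basic subquotients as in \cite{HMTW88,HTW90}. Two features of $\Lambda$ remove the torsion which appears over $\Z$.

\begin{itemize}
\item The element $a=(1-z)^{-1}$ satisfies $a+\bar a=1$, so every hermitian form is even. This is already used in \cite{Ran98}. It lets us lift isometries from a residue field, even at the prime $2$.

\item Patching produces projective Lagrangians which need not be free, and so leads to an obstruction in the Tate cohomology of a class group. We show that projective $\Lambda G$-modules are determined by their expansions at $z=0$ and $z=\infty$. Up to a group of odd order, the relevant classes can be prescribed independently at these two points. The involution exchanges the two points, and the obstruction therefore vanishes. This is the main new step.
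\end{itemize}

\subsection{Overview}

In Section~\ref{sec:asym} we recall the theorem of Quinn and Ranicki and introduce $\Lambda$. Section~\ref{sec:proj} studies projective $\Lambda G$-modules, and Section~\ref{sec:hasse} proves the Hasse principle. In Section~\ref{sec:rational} we show that torsion bordism classes have trivial Witt invariants over $\Q G$ when $G$ is a $2$-group. Section~\ref{sec:main} combines these results to prove the main theorem. The applications are in Section~\ref{sec:app}.

\section{The asymmetric signature}\label{sec:asym}

\subsection{Conventions on $L$-theory}

Until Theorem~\ref{thm:main}, $n$ is even and $\eps=(-1)^{n/2}$. Group rings carry the involution $g\mapsto g^{-1}$, and all projective modules are finitely generated.

For a ring with involution $A$, let $L^n(A)$ be the symmetric $L$-group defined using finite free complexes. We use the following facts from \cite{Ran80}. The symmetric signature is a homomorphism
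\[
\sigma^*:\Omega_n(B\pi)\to L^n(\Z\pi),
\]
natural in $\pi$. The group $L^n(\Z)$ is detected by the signature: it is $\Z$ when $4\mid n$, and zero for the other even $n$.

Suppose that $A$ has a central element $a$ with $a+\bar a=1$. Then symmetric and quadratic $L$-theory agree, and $L^n(A)$ is the Witt group $W^\eps(A)$ of nonsingular $\eps$-hermitian forms on free modules. Write $H(P)$ for the hyperbolic form on $P\oplus P^*$, and note that $H(P^*)\cong H(P)$. A form is zero in $W^\eps(A)$ precisely when it becomes isometric to some $H(A^r)$ after adding some $H(A^s)$. A \emph{Lagrangian} is a direct summand $L$ with $L=L^\perp$. A form with a Lagrangian $L$ is isometric to $H(L)$.

\subsection{The theorem of Quinn and Ranicki}

Let $\mathcal F$ be the set of square matrices over $\Z\pi[z,z^{-1}]$ whose cokernel is a finitely generated projective $\Z\pi$-module. The \emph{Fredholm localization} $\mathcal F^{-1}\Z\pi[z,z^{-1}]$ is obtained by universally inverting these matrices. It has an involution with $\bar z=z^{-1}$.

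\begin{theorem}[{Quinn \cite[Thm.~1.1]{Qui79}, Ranicki \cite[\S\S28--29]{Ran98}}]\label{thm:QR}
Let $M$ be a closed connected oriented manifold of even dimension $n\geq6$ with fundamental group $\pi$. Then $M$ has an open book decomposition if and only if $\sigma^*(M)$ maps to zero in $L^n(\mathcal F^{-1}\Z\pi[z,z^{-1}])$. \qed
\end{theorem}

The image of $\sigma^*(M)$ in this group is called the \emph{asymmetric signature}. Ranicki identifies the group with Quinn's Witt group, and this element with Quinn's obstruction.

\subsection{The ring $\Lambda$}

\begin{definition}
Let $S\subset\Z[z,z^{-1}]$ be the multiplicative set of Laurent polynomials whose lowest and highest nonzero coefficients are $\pm1$. Put $\Lambda=S^{-1}\Z[z,z^{-1}]$ and $K=\Q(z)$, both with the involution $\bar z=z^{-1}$.
\end{definition}

Each element of $S$ belongs to $\mathcal F$. So there is a map of rings with involution $\Lambda\pi\to\mathcal F^{-1}\Z\pi[z,z^{-1}]$, and it will be enough to show that $\sigma^*(M)$ vanishes over $\Lambda\pi$.

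\begin{lemma}\label{lem:Lambda}
The ring $\Lambda$ has the following properties.
\begin{enumerate}
\item It is a principal ideal domain with fraction field $K$, and $\Lambda/p=\F_p(z)$ for each prime number $p$.
\item The element $a=(1-z)^{-1}$ satisfies $a+\bar a=1$.
\item It is a dense subring of $\Z((z))\times\Z((z^{-1}))$. An element of $\Lambda$ which is a unit in this product is a unit in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\Z[z,z^{-1}]$ is a noetherian factorial domain of dimension two. Each maximal ideal has a finite residue field, and so contains some $z^m-1\in S$. Thus $\Lambda$ is factorial of dimension at most one, and hence principal. The prime $p$ divides no element of $S$, so it remains prime. Therefore $\Lambda/p$ is a field, necessarily $\F_p(z)$. Part (2) is a direct calculation.

A Laurent polynomial is a unit in both $\Z((z))$ and $\Z((z^{-1}))$ exactly when it lies in $S$. This gives the inclusion in (3) and the statement about units. For $u,v\in\Lambda$ the sequence
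\begin{equation}\label{eq:interp}
\frac{u+z^Nv}{1+z^N},\qquad N\to\infty,
\end{equation}
converges to $u$ in $\Z((z))$ and to $v$ in $\Z((z^{-1}))$. Since Laurent polynomials are dense in each factor, density follows.
\end{proof}

\section{Projective modules over $\Lambda G$}\label{sec:proj}

In this section $G$ is a finite $2$-group and $R=\Lambda G$. Duality of projective modules gives an involution $x\mapsto x^*$ on $K_0(R)$.

\subsection{Expansion at zero and infinity}

Put $R_0=\Z((z))G$ and $R_\infty=\Z((z^{-1}))G$. Let $\rho_0$ and $\rho_\infty$ be the maps from $K_0(R)$ to $K_0(R_0)$ and $K_0(R_\infty)$. The involution of $R$ extends to an anti-isomorphism between $R_0$ and $R_\infty$, so
\begin{equation}\label{eq:swap}
\rho_0(x^*)=\rho_\infty(x)^*,\qquad \rho_\infty(x^*)=\rho_0(x)^*.
\end{equation}
The next lemma is proved by the usual density argument from the $K$-theory of Banach algebras.

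\begin{lemma}\label{lem:inj}
The map $(\rho_0,\rho_\infty):K_0(R)\to K_0(R_0)\oplus K_0(R_\infty)$ is injective.
\end{lemma}

\begin{proof}
Put $R'=R_0\times R_\infty$. A square matrix over $R$ which is invertible over $R'$ is invertible over $R$. Indeed, its determinant as a $\Lambda$-linear map is a unit by Lemma~\ref{lem:Lambda}(3).

Let $e$ and $f$ be idempotent matrices over $R$ whose images become isomorphic over $R'$. It suffices to show that the images are isomorphic over $R$. There are matrices $u=euf$ and $v=fve$ over $R'$ with $uv=e$ and $vu=f$. By density we can approximate them by matrices $u'=eu'f$ and $v'=fv'e$ over $R$.

For close enough approximations, $1-e+u'v'$ and $1-f+v'u'$ are congruent to $1$ modulo $z$ in $R_0$, and modulo $z^{-1}$ in $R_\infty$. They are then invertible over $R'$, and hence over $R$. So $u'v'$ and $v'u'$ are automorphisms of the images of $e$ and $f$, and $u'$ is an isomorphism between these images.
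\end{proof}

\subsection{Maximal orders}

Choose a maximal order $\fM\subset\Q G$ containing $\Z G$.

\begin{lemma}\label{lem:odd}
The kernel of $K_0(\Lambda\otimes\fM)\to K_0(KG)$ is finite of odd order.
\end{lemma}

\begin{proof}
The ring $\fM$ is hereditary, so $K_0(\fM[z,z^{-1}])=K_0(\fM)$. The ring $\Lambda\otimes\fM$ is a central localization of the regular noetherian ring $\fM[z,z^{-1}]$. Therefore $K_0(\fM)\to K_0(\Lambda\otimes\fM)$ is onto. Since $K_0(\Q G)\to K_0(KG)$ is injective, our kernel is a quotient of the class group
\[
\ker\bigl(K_0(\fM)\to K_0(\Q G)\bigr).
\]
This is a product of quotients of the narrow class groups of the centers of the simple factors of $\Q G$ \cite[\S\S35--36]{Rei75}.

Each such center $k$ is a subfield of a $2$-power cyclotomic field. It is classical that its narrow class number is odd, and we recall the argument. Let $k'$ be the maximal abelian $2$-extension of $k$ unramified at all finite primes. Then $k'/\Q$ is a Galois $2$-extension, unramified at odd primes. An inertia group at $2$ meets $\mathrm{Gal}(k'/k)$ trivially. If $k'\neq k$, this inertia group is a proper subgroup of $\mathrm{Gal}(k'/\Q)$, and so lies in a subgroup of index two. The corresponding quadratic field is unramified at every finite prime, which is impossible.
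\end{proof}

\subsection{Classes which are opposite to their duals}

\begin{proposition}\label{prop:tate}
Let $x\in K_0(R)$ satisfy $x+x^*=0$. Suppose that $x$ maps to zero in $K_0(KG)$ and in $K_0(R/2^m)$ for every $m$. Then $x=y-y^*$ for some $y\in K_0(R)$.
\end{proposition}

\begin{proof}
Choose $m$ so that $I=2^m\fM$ is contained in $\Z G$, and put $\overline\fM=\fM/I$. Let $A$ be one of the rings $\Lambda$, $\Z((z))$, $\Z((z^{-1}))$. These are flat over $\Z$, so $A\otimes I$ is a common ideal of $AG$ and $A\otimes\fM$. Milnor's Mayer--Vietoris sequence \cite[\S3]{Mil71} gives a boundary map
\[
\partial:K_1(A\otimes\overline\fM)\to K_0(AG),
\]
natural in $A$. It vanishes on the image of $K_1(A\otimes\fM)$, and its image is the kernel of
\[
K_0(AG)\to K_0(A\otimes\fM)\oplus K_0(A\otimes\Z G/I).
\]
By the hypotheses and Lemma~\ref{lem:odd}, there is an odd integer $h$ with $hx=\partial\alpha$ for some $\alpha\in GL_s(\Lambda\otimes\overline\fM)$.

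As in \eqref{eq:interp}, put
\[
\beta=\frac{\alpha+z^N\cdot1}{1+z^N}\in M_s(\Lambda\otimes\overline\fM).
\]
For large $N$ its expansions at zero and infinity satisfy
\begin{equation}\label{eq:beta}
\alpha^{-1}\beta\in1+zM_s(\overline\fM[[z]]),\qquad
\beta\in1+z^{-1}M_s(\overline\fM[[z^{-1}]]).
\end{equation}
In particular $\beta$ is invertible over $\overline\fM((z))$. The ring $\Lambda\otimes\overline\fM$ embeds in $\overline\fM((z))$, and it is artinian because it is finite over $\Lambda/2^m$. So $\beta$, not being a zero divisor, is invertible over $\Lambda\otimes\overline\fM$.

Let $w=\partial\beta\in K_0(R)$. The two matrices in \eqref{eq:beta} lift to invertible matrices over $\fM[[z]]$ and $\fM[[z^{-1}]]$ respectively. Hence
\[
\rho_0(w)=\rho_0(hx),\qquad \rho_\infty(w)=0.
\]
Using \eqref{eq:swap} and $x^*=-x$, we find
\[
\rho_0(w-w^*)=\rho_0(hx),\qquad
\rho_\infty(w-w^*)=-\rho_0(hx)^*=\rho_\infty(hx).
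\]
Lemma~\ref{lem:inj} gives $hx=w-w^*$. We also have $2x=x-x^*$. So we may take $y=w-\frac{h-1}{2}\,x$.
\end{proof}

\section{A Hasse principle}\label{sec:hasse}

In this section $G$ is a finite $p$-group and again $R=\Lambda G$. Let $\cO$ be the $p$-adic completion of $\Lambda$. It is a complete discrete valuation ring with residue field $\F_p(z)$. Let $\hat K=\cO[1/p]$. The involution extends by continuity to $\cO$ and $\hat K$, and it is nontrivial on $\hat K$.

\subsection{Approximating Lagrangians}

\begin{lemma}\label{lem:approx}
Let $E$ be a free Lagrangian of $H(\hat KG^r)$. There is a basis of $E$ which can be approximated arbitrarily closely by bases of free Lagrangians of $H(KG^r)$.
\end{lemma}

\begin{proof}
Write the hyperbolic form as $\langle(u,v),(u',v')\rangle=u^*v'+\eps v^*u'$, and let $L_0$ be the Lagrangian $v=0$. Call an $r\times r$ matrix $\mu$ \emph{skew} if $\mu^*=-\eps\mu$. For skew $\mu$ and $\nu$ the maps
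\[
U_\mu(u,v)=(u+\mu v,\,v),\qquad V_\nu(u,v)=(u,\,v+\nu u)
\]
are isometries.

The Lagrangian $E$ is the image of an injective map $t\mapsto(\alpha t,\gamma t)$, with $\alpha,\gamma\in M_r(\hat KG)$. We claim that $\alpha+\mu\gamma$ is invertible for some skew $\mu$.

First ignore the skewness condition. The ring $\hat KG$ is semisimple, so $\ker\alpha$ is isomorphic to a complement $C$ of the image of $\alpha$. The map $\gamma$ is injective on $\ker\alpha$. Choose $\mu$ with image $C$ which maps $\gamma(\ker\alpha)$ isomorphically onto $C$. Then $\alpha+\mu\gamma$ is injective, and hence invertible.

Thus $\mu\mapsto\det_{\hat K}(\alpha+\mu\gamma)$ is a nonzero polynomial on the $\hat K$-vector space $M_r(\hat KG)$. The skew matrices are the fixed points of the semilinear involution $\mu\mapsto-\eps\mu^*$. By Galois descent they are a form of this vector space over the fixed field of $\hat K$. That field is infinite, so the skew matrices are Zariski dense. This proves the claim.

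For such a $\mu$, the Lagrangian $U_\mu E$ is the graph of $\nu=\gamma(\alpha+\mu\gamma)^{-1}$, and $\nu$ is skew because its graph is isotropic. So
\[
E=U_{-\mu}V_\nu L_0.
\]
Every skew matrix has the form $\kappa-\eps\kappa^*$, and $K$ is dense in $\hat K$. We may therefore approximate $\mu$ and $\nu$ by skew matrices $\mu'$ and $\nu'$ over $KG$. The Lagrangians $U_{-\mu'}V_{\nu'}L_0$ have the required bases.
\end{proof}

\subsection{Patching}

Augmentation and reduction modulo $p$ give a ring map $R\to\F_p(z)$.

\begin{theorem}\label{thm:hasse}
Let $G$ be a finite $p$-group and $\eps=\pm1$. The kernel of
\[
W^\eps(\Lambda G)\longrightarrow W^\eps(\Q(z)G)\oplus W^\eps(\F_p(z))
\]
is killed by $2$. If $p=2$, the kernel is zero.
\end{theorem}

\begin{proof}
Let $F$ be a form representing an element of the kernel. After adding hyperbolic forms, we may assume that $F$ has rank $2r$ and is isometric to the standard hyperbolic form over both $KG$ and $\F_p(z)$.

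The ring $\cO G$ is local with residue field $\F_p(z)$, and it is complete with respect to its radical. Nonsingular quadratic forms over such a ring are isometric when their reductions are isometric \cite{Wal73}. By Lemma~\ref{lem:Lambda}(2), hermitian forms over $\cO G$ are the same as quadratic forms. Hence
\[
\hat F:=F\otimes_\Lambda\cO=E\oplus E^*
\]
with $E$ a free Lagrangian of rank $r$.

By Lemma~\ref{lem:approx} there is a free Lagrangian $L_1\subset F\otimes_\Lambda K$ for which $L_1\otimes_K\hat K$ is as close as we like to $E\otimes_\cO\hat K$. When it is close enough, it is the graph of a map $E\otimes\hat K\to E^*\otimes\hat K$ whose matrix is close to zero. In particular this map carries $E$ into $E^*$. Put
\[
L=F\cap L_1.
\]
By flatness, $L\otimes_\Lambda\cO=\hat F\cap(L_1\otimes_K\hat K)$, which is the graph of a map $E\to E^*$. So $L\otimes_\Lambda\cO$ and $(F/L)\otimes_\Lambda\cO$ are both free $\cO G$-modules of rank $r$.

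We claim that $F/L$ is projective over $R$. It is finitely generated and torsion free over $\Lambda$, and hence free over $\Lambda$. By averaging, the finitely generated $\Lambda$-module $\Ext^1_R(F/L,L)$ is killed by $|G|$. It is therefore unchanged by tensoring with $\cO$. But after this base change it vanishes, since $(F/L)\otimes_\Lambda\cO$ is free. So $L$ is a direct summand of $F$, as claimed.

The submodules $L$ and $L^\perp$ are both saturated and both span $L_1$. Thus $L$ is a Lagrangian and $F\cong H(L)$. In particular $L\oplus L^*$ is free of rank $2r$, and
\[
F\oplus F\cong H(L\oplus L^*)
\]
is zero in $W^\eps(R)$. This proves the first assertion.

Now let $p=2$. The class $x=[L]-r[R]$ satisfies the hypotheses of Proposition~\ref{prop:tate}. So $x=[Q]-[Q^*]$ for some projective module $Q$. For large $t$ we then have
\[
L\oplus Q^*\oplus R^t\cong Q\oplus R^{r+t}.
\]
Choose $Q'$ with $Q\oplus Q'\cong R^s$. Apply $H$ to both sides and add $H(Q')$. Since $H(Q^*)\cong H(Q)$, we obtain $F\oplus H(R^{s+t})\cong H(R^{r+s+t})$.
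\end{proof}

\section{Witt classes over $\Q G$}\label{sec:rational}

The goal of this section is the following statement.

\begin{proposition}\label{prop:rational}
Let $G$ be a finite $2$-group and let $x\in\Omega_n(BG)$ have finite order. Then $\sigma^*(x)$ maps to zero in $W^\eps(\Q G)$.
\end{proposition}

\subsection{The simple factors}\label{sec:factors}

For the moment let $G$ be any finite group. Let $V$ be a simple $\Q G$-module and put $D=\End_{\Q G}(V)$. A $G$-invariant inner product on $V$ determines a positive involution on $D$, and a $G$-invariant $D$-valued hermitian form $b$ on $V$. An $\eps$-hermitian matrix $\Phi\in GL_r(\Q G)$ then defines an $\eps$-hermitian form over $D$,
\[
\varphi_V(v,v')=b(v,\Phi v'),\qquad v,v'\in V^r.
\]
By hermitian Morita theory, $\Phi$ has a Lagrangian $L$ exactly when every $\varphi_V$ is hyperbolic. Such an $L$ is free, because $L\oplus L^*$ is free and every $\Q G$-module is self-dual. So $W^\eps(\Q G)$ embeds in the sum of the Witt groups of the division algebras $D$. If $\Phi$ represents $\sigma^*(M)$, then $\varphi_V$ is, up to sign, Witt equivalent to the intersection form on $H^{n/2}(M;V)$.

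For the rest of the section $G$ is a $2$-group. We use Roquette's theorem \cite{Roq58} (see also \cite{HTW90}). It provides a subgroup $G_1\leq G$, a quotient $G_0$ of $G_1$, and a faithful simple $\Q G_0$-module $V_0$, such that:
\begin{itemize}
\item $G_0$ is cyclic, dihedral, semidihedral or generalized quaternion;
\item $V$ is induced from $V_0$, regarded as a $G_1$-module;
\item $D=\End_{\Q G_0}(V_0)$.
\end{itemize}
The center $k$ of $D$ lies in a $2$-power cyclotomic field. So $k$ is unramified at odd primes and has exactly one prime above $2$. There are three cases.
\begin{itemize}
\item[(R)] $D=k$ is totally real, with the trivial involution.
\item[(C)] $D=k$ is a CM field, with complex conjugation.
\item[(H)] $D$ is a totally definite quaternion algebra, with its standard involution. This occurs only when $G_0$ is generalized quaternion.
\end{itemize}
For the classification of forms over these algebras we refer to \cite[Ch.~6 and~10]{Sch85}.

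\subsection{Signatures and discriminants}

Let $\xi\in L^n(\Z G)$ have finite order. Represent its image in $W^\eps(\Z[\frac12]G)$ by a matrix $\Phi\in GL_r(\Z[\frac12]G)$. All signatures of all the forms $\varphi_V$ vanish. For the trivial module we get a form on $\Q^r$ which is either skew or of signature zero, so $r$ is even. When $D=k$ is a field we have
\begin{equation}\label{eq:det}
\det\varphi_V=\det\nolimits_k(\Phi\mid V^r)\cdot(\det b)^r.
\end{equation}
The first factor is a unit at every odd prime, because $\Phi$ is invertible over $\Z[\frac12]G$. The \emph{discriminant} of a form of even rank $m$ is $(-1)^{m/2}$ times its determinant. It is positive at each real place where the signature vanishes.

\begin{lemma}\label{lem:easy}
For $\xi$ as above, $\varphi_V$ is hyperbolic in case \textup{(R)} with $\eps=-1$, in case \textup{(H)} with $\eps=1$, and in case \textup{(C)}.
\end{lemma}

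\begin{proof}
Nonsingular skew forms over a field of characteristic zero are hyperbolic. Hermitian forms over a totally definite quaternion algebra are classified by their rank and signatures. This settles the first two cases.

In case (C), let $k^+$ be the real subfield, and let $m$ be the rank of $\varphi_V$, which is even. If $\eps=-1$, scale $\varphi_V$ by an element $\delta\neq0$ with $\bar\delta=-\delta$ to make it hermitian. This multiplies the determinant by $\delta^m=\pm(\delta\bar\delta)^{m/2}$. Since $r$ is even, \eqref{eq:det} shows that the discriminant is a norm from $k$ times an element of $k^+$ which is a unit at all odd primes.

The extension $k/k^+$ is unramified at odd primes, so the discriminant is a local norm there. It is also a local norm at the real places, where it is positive. By reciprocity it is a local norm at the one remaining prime, and by Hasse's norm theorem it is a global norm. By Landherr's classification, a hermitian form of even rank with trivial discriminant and vanishing signatures is hyperbolic.
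\end{proof}

\begin{lemma}\label{lem:real}
Suppose that $\xi=\sigma^*(M)$ has finite order, with $M$ a closed manifold. Then $\varphi_V$ is hyperbolic in case \textup{(R)} with $\eps=1$.
\end{lemma}

\begin{proof}
Poincar\'e duality for a closed manifold is a simple chain equivalence. We may therefore choose $\Phi$ so that its class in $K_1(\Z[\frac12]G)$ lies in the subgroup generated by $\pm G$. Then $\det_k(\Phi\mid V^r)$ is a root of unity in the real field $k$, so it is $\pm1$. By \eqref{eq:det} the discriminant is $\pm1$ modulo squares. It is positive at the real places, and hence trivial.

Let $\fp$ be an odd prime of $k$, and choose a $G$-invariant lattice $T\subset V\otimes_kk_\fp$. The module $V$ is absolutely simple over $k$, and $|G|$ is a unit at $\fp$. So $T/\fp T$ is simple, and every invariant lattice is a scalar multiple of $T$. Applying this to the dual lattice shows that a scalar multiple of $b$ is unimodular on $T$. The same multiple of $\varphi_V$ is unimodular on $T^r$. It has even rank and trivial discriminant, so it is hyperbolic over $k_\fp$.

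Thus $\varphi_V$ is hyperbolic at all odd primes and all real places. By reciprocity its Clifford invariant also vanishes at the prime above $2$, so it is hyperbolic there as well. The Hasse--Minkowski theorem finishes the proof.
\end{proof}

\subsection{The quaternionic case}

Skew-hermitian forms over a quaternion algebra do not in general satisfy the Hasse principle. For these we use the homology of the group instead.

\begin{lemma}\label{lem:quat}
Let $M\to BG$ be a closed manifold of dimension $n\equiv2\pmod4$. Then the form $\varphi_V$ associated with $\sigma^*(M)$ is hyperbolic in case \textup{(H)}.
\end{lemma}

\begin{proof}
We may take $b$ to be induced from $V_0$, since changing $b$ only rescales the forms. Shapiro's lemma identifies the intersection form on $H^{n/2}(M;V)$ with that on $H^{n/2}(M_1;V_0)$, where $M_1$ is the cover of $M$ corresponding to $G_1$. So we may assume that $G$ is generalized quaternion.

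Let $\mathbb L$ be the connective symmetric $L$-spectrum of $\Z$. For $j\geq0$ it has $\pi_{4j}=\Z$ and $\pi_{4j+1}=\Z/2$, and its other homotopy groups vanish. The class $\sigma^*(M)$ lies in the image of the assembly map $H_n(BG;\mathbb L)\to L^n(\Z G)$, which is natural in $G$ \cite[\S16]{Ran92}. Localized at $2$, the spectrum $\mathbb L$ is a sum of Eilenberg--MacLane spectra \cite{TW79}. Hence for every finite $2$-group $C$ there is a natural isomorphism of finite groups
\[
H_n(BC;\mathbb L)\cong\bigoplus_{j\geq0}H_{n-4j}(C;\Z)\oplus H_{n-4j-1}(C;\Z/2).
\]

For $C=G$ the integral summands vanish, as $H_{4i+2}(G;\Z)=0$. We claim that each $H_{4i+1}(G;\Z/2)$ is generated by the images of cyclic subgroups. The group $G$ acts freely on $S^3$. The Euler class $e\in H^4(G;\Z/2)$ of this action is a periodicity class for $G$ and for all its subgroups. Every nonzero element of $H^{4i+1}(G;\Z/2)$ is therefore $e^iu$ for some nonzero $u\in H^1(G;\Z/2)$. The class $u$ is nonzero on some cyclic subgroup, and then so is $e^iu$. Dualizing proves the claim.

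It follows that $\sigma^*(M)$ is a sum of images of elements of finite order in groups $L^n(\Z C)$ with $C$ cyclic. For cyclic groups only cases (R) and (C) occur. Since $\eps=-1$, Lemma~\ref{lem:easy} shows that these elements vanish in $W^\eps(\Q C)$. So $\sigma^*(M)$ vanishes in $W^\eps(\Q G)$.
\end{proof}

Lemmas~\ref{lem:easy}, \ref{lem:real} and~\ref{lem:quat} cover every case. This proves Proposition~\ref{prop:rational}. \qed

\section{The main theorem}\label{sec:main}

Write $\widetilde\Omega_n(BG)$ for the kernel of $\Omega_n(BG)\to\Omega_n(pt)$.

\begin{theorem}\label{thm:vanish}
For every finite group $G$ and every even $n$, the composite
\[
\widetilde\Omega_n(BG)\xrightarrow{\ \sigma^*\ }L^n(\Z G)\longrightarrow W^\eps(\Lambda G)
\]
is zero.
\end{theorem}

\begin{proof}
The group $\widetilde\Omega_n(BG)$ is finite. By the transfer, it is generated by the images of the corresponding groups for the Sylow subgroups. We may therefore assume that $G$ is a $p$-group, in which case $\widetilde\Omega_n(BG)$ is a finite $p$-group. Let $x$ be one of its elements, and let $\xi\in W^\eps(\Lambda G)$ be the image of $x$.

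The map $\Z G\to\F_p(z)$ factors through the augmentation. So $\xi$ vanishes in $W^\eps(\F_p(z))$, by naturality of $\sigma^*$.

Next, $\sigma^*(x)$ vanishes in $W^\eps(\Q G)$. For $p=2$ this is Proposition~\ref{prop:rational}. For odd $p$ it follows from the embedding of Section~\ref{sec:factors}, because the Witt group of a division algebra has no odd torsion \cite{Sch70}. Hence $\xi$ vanishes in $W^\eps(KG)$.

Now apply Theorem~\ref{thm:hasse}. If $p=2$ it gives $\xi=0$. If $p$ is odd it gives $2\xi=0$, and $\xi$ has odd order.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected oriented manifold of dimension $n\geq5$ with finite fundamental group. Then $M$ has an open book decomposition if and only if $\sign(M)=0$.
\end{theorem}

\begin{proof}
Open books have signature zero, and for odd $n$ a decomposition always exists \cite[Thm.~1.1]{Qui79}. So let $n\geq6$ be even and suppose that $\sign(M)=0$. Put $G=\pi_1M$.

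The class of $M$ in $\Omega_n(BG)$ is the sum of an element of $\widetilde\Omega_n(BG)$ and the class of the constant map $M\to BG$. The symmetric signature of the constant map comes from $L^n(\Z)$, where it vanishes because $\sign(M)=0$. By Theorem~\ref{thm:vanish}, $\sigma^*(M)$ vanishes over $\Lambda G$. It therefore vanishes over the Fredholm localization, and Theorem~\ref{thm:QR} applies.
\end{proof}

\section{Examples and applications}\label{sec:app}

\subsection{Mapping tori in bordism}

Fix a fibration $\theta:B\to BSO$. A $\theta$-structure on a manifold is a lift of its stable tangent bundle to $B$, and $\Omega^\theta_n$ is the resulting bordism group. The construction in the next lemma is standard. We include it to keep track of the tangential structure.

\begin{lemma}\label{lem:booktorus}
A closed $\theta$-manifold with an open book decomposition is $\theta$-bordant to one which fibers over $S^1$.
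\end{lemma}

\begin{proof}
Let $M$ have page $P$ and binding $N=\partial P$. Form
\[
Y=(M\times[0,1])\cup_{N\times D^2\times\{1\}}(P\times D^2).
\]
This is a bordism from $M$ to $T(f)\cup_{N\times S^1}(P\times S^1)$, which fibers over $S^1$ with fiber the double of $P$.

Up to homotopy $Y$ is $M\cup_NP$. Mapping $P$ onto a page of $M$ gives a retraction $r:Y\to M$. On $M$, both $TY$ and $r^*TM\oplus\mathbb R$ are identified with $TM\oplus\mathbb R$. On $P$, both are identified with $TP\oplus\mathbb R^2$. Along $N$ all these bundles are $TN\oplus\mathbb R^3$, and the page meets $N\times D^2$ in the product of $N$ with a radius. So the two clutching maps differ by a constant matrix acting on $\mathbb R^3$, and $TY$ is stably isomorphic to $r^*TM$, relative to $M$. The $\theta$-structure therefore extends over $Y$.
\end{proof}

\begin{theorem}\label{thm:tori}
Let $\theta:B\to BSO$ be a fibration with $B$ path connected and $\pi_1B$ finite, and let $n\geq5$. A class in $\Omega^\theta_n$ is represented by a manifold which fibers over $S^1$ if and only if its signature vanishes.
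\end{theorem}

\begin{proof}
Mapping tori have signature zero. Conversely, let $M$ represent a class of signature zero. After surgeries on $0$-spheres we may assume that $M$ is connected. The kernel of $\pi_1M\to\pi_1B$ has finite index, so it is finitely generated. It can be killed by finitely many surgeries on circles, compatibly with the $\theta$-structure \cite[\S3]{Kre99}. The resulting manifold has finite fundamental group, so Theorem~\ref{thm:main} and Lemma~\ref{lem:booktorus} apply.
\end{proof}

\subsection{Application: cut-and-paste groups}

\begin{corollary}\label{cor:sk}
Let $X$ be a path connected space with finite fundamental group, for example the classifying space of a Lie group with finitely many components. For $n\geq5$ the map $SK_n(X)\to SK_n(pt)$ is an isomorphism. Thus the Euler characteristic and the signature are a complete set of cut-and-paste invariants for closed oriented $n$-manifolds mapping to $X$.
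\end{corollary}

\begin{proof}
By \cite[Ch.~1]{KKNO73} there is a natural exact sequence
\[
0\to I_n\to SK_n(X)\to\Omega_n(X)/F_n(X)\to0.
\]
Here $F_n(X)$ is generated by the manifolds which fiber over $S^1$. The subgroup $I_n$ is generated by the sphere, and it is $\Z$ for even $n$ and zero for odd $n$. Theorem~\ref{thm:tori} with $B=BSO\times X$ shows that $F_n(X)$ is the kernel of the signature. So the outer terms do not depend on $X$. The last assertion is the known calculation of $SK_n(pt)$.
\end{proof}

\begin{example}\label{ex:bog}
The corollary is false for $n=2$. In that case $\Omega_2(BG)/F_2(BG)$ is the quotient of $H_2(G;\Z)$ by the classes of tori. This quotient is dual to the Bogomolov multiplier of $G$, which is nonzero for suitable finite $p$-groups \cite{Bog87}. Let $\Sigma\to BG$ be a surface representing a nonzero class. It is not bordant to a union of tori. By Theorem~\ref{thm:tori}, however, $\Sigma\times\C\mathbb P^2$ is bordant over $BG$ to a mapping torus. This is so even though multiplication by $\C\mathbb P^2$ preserves all twisted signatures.
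\end{example}

\subsection{Application: invertible field theories}

\begin{corollary}\label{cor:char}
Let $\theta$ and $n$ be as in Theorem~\ref{thm:tori}. If a homomorphism $Z:\Omega^\theta_n\to\C^\times$ is trivial on all manifolds which fiber over $S^1$, then there is $\lambda\in\C^\times$ with
\[
Z(M)=\lambda^{\sign(M)}
\]
for every closed $\theta$-manifold $M$. In particular $Z$ is trivial when $4\nmid n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:tori}, $Z$ factors through the image of the signature, which is a subgroup of $\Z$. The resulting character extends to $\Z$ because $\C^\times$ is divisible.
\end{proof}

This covers oriented, spin, spin$^c$ and string manifolds equipped with a principal bundle for any compact Lie group. For these structures and $n\geq5$, an anomaly given by a bordism character is determined, up to a power of the signature, by its values on mapping tori.

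\end{document}
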